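\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\X}{\mathfrak X}
\newcommand{\Hn}{\mathbb H_n}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\dv}{\operatorname{div}_{\mathbb H}}

\title{Gradient continuity beyond the Dini condition for variable growth variational problems in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the horizontal gradient of local minimizers of
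\[
I[w]=\int_\Omega\frac1{p(x)}|\X w|^{p(x)}\,dx,\qquad \Omega\subset\Hn .
\]
Mallick and Sil proved that $\X w$ is continuous if $\X p\in L^{(Q,1)}\log L$, where $Q=2n+2$. We show that the regularity of $\X w$ is governed by a family of linear singular integrals of $p$.
\begin{enumerate}[(a)]
\item $\X w$ is continuous if these integrals converge absolutely and the dyadic oscillations of $p$ satisfy a weak type $\ell^1$ condition. This covers $\X p\in L^{(Q,1)}$, Dini continuous $p$, and exponents whose mean oscillations are not summable.
\item If $p$ is vanishing log-H\"older continuous and $0<a\le1$, then the gradients of minimizers have the modulus of continuity $\log^{-a}(1/r)$ \emph{if and only if} the singular integrals converge at this rate. The equivalence extends to moduli that beat an explicit threshold.
\end{enumerate}
Counterexamples show that the weak type condition and the threshold are optimal up to constants.
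\end{abstract}

\noindent\textbf{Keywords:} Heisenberg group, variable exponent, $p(\cdot)$-Laplacian, continuity of horizontal gradient, singular integrals.\smallskip

\noindent\textbf{MSC 2020:} Primary 35B65, 35H20, 35J62; Secondary 35J70, 42B20.

\tableofcontents

\section{Introduction and main results}

Let $\Hn$, $n\ge1$, be the Heisenberg group, of homogeneous dimension $Q=2n+2$, and let $\Omega\subset\Hn$ be open and bounded. Given $1<\gamma_1\le\gamma_2<\infty$ and $p:\Omega\to[\gamma_1,\gamma_2]$, we ask when the local minimizers of
\begin{equation}\label{I}
I[w]=\int_\Omega\frac1{p(x)}|\X w|^{p(x)}\,dx
\end{equation}
have a continuous horizontal gradient.

In the Euclidean case, Zhikov \cite{Zhikov} found that continuity of $p$ does not exclude singular minimizers. Acerbi and Mingione \cite{AM} proved that minimizers are H\"older continuous with every exponent below one if $p$ is \emph{vanishing log-H\"older continuous}, that is, if its modulus of continuity satisfies $\omega_p(r)\log(1/r)\to0$. They obtained a H\"older continuous gradient for H\"older continuous $p$. Continuity of the gradient was proved by Ok \cite{Ok} under the log-Dini condition $\int_0\omega_p(r)\log(1/r)\,dr/r<\infty$, and by Baroni \cite{Baroni} for $\nabla p\in L^{(n,1)}\log L$ (see \cite{MS} for a correction of the proof). H\"ast\"o, Lee and Ok \cite{HLO} unified these results in a mean oscillation condition, which for \eqref{I} still carries the logarithmic weight.

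In $\Hn$, the $C^{1,\alpha}$ theory for constant exponents is due to Zhong \cite{Zhong} and Mukherjee and Zhong \cite{MZ}. Variable exponents were treated by Mallick and Sil \cite{MS}, whose main theorem gives continuity of $\X w$ for $\X p\in L^{(Q,1)}\log L$.

All these criteria for gradient continuity add up the \emph{sizes} of the oscillations of $p$ over the dyadic scales. Ours take cancellation into account. For $q>1$ and a unit vector $\ee\in\R^{2n}$, let
\[
M_{q,\ee}=\mathrm{Id}+(q-2)\,\ee\otimes\ee,\qquad \cL_{q,\ee}=\dv(M_{q,\ee}\X\,\cdot\,).
\]
Let $\Gamma_{q,\ee}$ be the fundamental solution of $-\cL_{q,\ee}$, and $g_{q,\ee}$ its right invariant horizontal gradient. Fix $\chi\in C_c^\infty(B_{1/2})$, even in the horizontal variables and equal to $1$ on $B_{1/4}$, and put $\chi_r=\chi\circ\delta_{1/r}$. For $0<\rho<r$ we define the truncated singular integrals
\begin{equation}\label{defS}
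\cS_{\rho,r}f(x;q,\ee)=\int f(x\cdot y)\,(\ee\cdot\X)\big[(\chi_r-\chi_\rho)\,g_{q,\ee}\big](y)\,dy\ \in\R^{2n}.
\end{equation}
For $q=2$ these are truncated second order Riesz transforms. Write $r_j=2^{-j}$ and $B^j(x)=B_{r_j}(x)$, and let $p_j(x)$ be the mean of $p$ over $B^j(x)$. We set
\begin{gather*}
\cS_j(x,\ee)=\cS_{r_{j+1},r_j}p(x;p_j(x),\ee),\qquad \beta_j(x)=\max_{\ee}|\cS_j(x,\ee)|,\\
\oo_j(x)=\inf\Big\{t>0:\fint_{B^j(x)}\exp\big(|p-p_j(x)|/t\big)\le2\Big\}.
\end{gather*}
Finally, for $K\subset\Omega$ compact and $J$ large, let
\begin{equation}\label{rho}
\varrho_K(J)=\sup_{x\in K}\Big[\sup_{t>0}t\,\#\{j\ge J:\oo_j(x)>t\}+\sum_{j\ge J}\beta_j(x)\Big].
\end{equation}
The oscillations $\oo_j$ thus enter only through their weak $\ell^1$ norm. Our first result is the following.

\begin{theorem}\label{thm1}
Let $p:\Omega\to[\gamma_1,\gamma_2]$ be continuous, and suppose that $\varrho_K(J)\to0$ as $J\to\infty$ for every compact $K\subset\Omega$. Then every local minimizer $w$ of $I$ has a continuous horizontal gradient.

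Moreover, for every compact $K\subset\Omega$ there is $R_1=R_1(K,p)>0$ such that, for $x\in K$ and $R=2^{-J}\le R_1$,
\begin{equation}\label{sup}
\sup_{B_{R/2}(x)}|\X w|\le c\Big(\fint_{B_R(x)}(1+|\X w|)\Big)^{1+c\varrho},\qquad \varrho=\varrho_{\overline{B_R(x)}}(J),
\end{equation}
with $c=c(n,\gamma_1,\gamma_2)$.
\end{theorem}

\begin{corollary}\label{cor}
The hypotheses of Theorem \ref{thm1} hold in each of the following cases.
\begin{enumerate}[(a)]
\item $p\in HW^{1,1}(\Omega)$ and $\X p\in L^{(Q,1)}(\Omega)$.
\item $p$ is continuous, $j\fint_{B^j(x)}|p-p_j(x)|\to0$ locally uniformly in $x$, and for some $k\ge1$ the series
\[
\sum_j\ \sup\Big\{\Big|\int p(x\cdot\delta_{r_j}y)\varphi(y)\,dy\Big|:\ \varphi\in C_c^\infty(B_1),\ \int\varphi=0,\ \|\varphi\|_{C^k}\le1\Big\}
\]
converges locally uniformly in $x$.
\end{enumerate}
\end{corollary}

If $\X p\in L^{(Q,1)}\log L$, then $\varrho\le C/\log(1/R)$, and \eqref{sup} gives back the linear bound of \cite{MS} for small $R$. Case (b) includes all Dini continuous exponents. It asks for summability only in a negative norm, so it also includes exponents that do not even have Dini mean oscillation; see Section \ref{positive}.

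Our second result is a necessary and sufficient condition.

\begin{theorem}\label{thm2}
There is $C_*=C_*(n,\gamma_1,\gamma_2)$ with the following property. Let $\omega$ and $\mu$ be positive nondecreasing functions on $(0,\infty)$ that tend to $0$ at $0$, and put $W(r)=\exp\int_r^1\omega(t)\,dt/t$. Suppose that, for some $C_1$ and all $0<\rho<r\le1$,
\begin{equation}\label{adm}
\omega(r)\le C_1\mu(r),\qquad \mu(\sqrt r)\le C_1\mu(r),\qquad \mu(\rho)W(\rho)^{C_*}\le C_1\mu(r)W(r)^{C_*}.
\end{equation}
If $p:\Omega\to[\gamma_1,\gamma_2]$ satisfies $\omega_p\le\omega$, then the following are equivalent.
\begin{enumerate}[(i)]
\item For every ball $B_R(x_0)\subset\subset\Omega$ and every $K_0>0$ there is $C$ such that each local minimizer $w$ in $B_R(x_0)$ with $\int_{B_R(x_0)}|\X w|^{p}\le K_0$ satisfies
\[
|\X w(x)-\X w(y)|\le C\mu(d(x,y))\qquad\text{for } x,y\in B_{R/2}(x_0).
\]
\item For every compact $K\subset\Omega$ there are $C$ and $R_1>0$ such that
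\[
|\cS_{\rho,r}p(x;p(x),\ee)|\le C\mu(r)\qquad\text{for } x\in K,\ |\ee|=1,\ 0<\rho<r\le R_1 .
\]
\end{enumerate}
In particular, (i) and (ii) are equivalent if $p$ is vanishing log-H\"older continuous and $\mu(r)=\log^{-a}(1/r)$ near $0$, with $0<a\le1$.
\end{theorem}

Condition (ii) involves only linear operators, and does not require even absolute convergence. For instance, with $\mu(r)=1/\log(1/r)$, it holds for \emph{every} vanishing log-H\"older continuous exponent that depends on $x_1$ alone.

One would like to remove the last condition in \eqref{adm}, and to conclude that $\X w$ is continuous as soon as the singular integrals converge uniformly. This is false.

\begin{proposition}\label{sharp}
For each of the following descriptions there are an exponent $p$ on a ball in $\Hn$ that fits it and a local minimizer of $I$ whose horizontal gradient is not locally bounded.
\begin{enumerate}[(a)]
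\item For small $r$ we have $\omega_p(r)\le C/(\log\frac1r\,\log\log\frac1r)$, and (ii) holds with $\mu(r)=(\log\log\frac1r)^{-1/8}$.
\item $p$ is log-H\"older continuous, $\sum_{j\ge J}\beta_j\le C/J$, and (ii) holds with $\mu(r)=1/\log\frac1r$.
\end{enumerate}
\end{proposition}

In (a), $W(r)$ is comparable to a power of $\log\log\frac1r$. So Theorem \ref{thm2} applies to $(\log\log\frac1r)^{-a}$ for large $a$ and fails for $a=1/8$, and the threshold in \eqref{adm} is sharp up to the value of $C_*$. By (b), it is not enough in Theorem \ref{thm1} that the weak $\ell^1$ norm be finite, and the word ``vanishing'' cannot be dropped from Theorem \ref{thm2}. We do not characterize the exponents for which $\X w$ is merely continuous, with no prescribed modulus, and we do not determine the best $C_*$.

The proofs follow the slope $\xi$ of $w$ from one scale to the next. Where $w$ is close to an affine function, we show that $\xi$ changes by
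\[
|\xi|\log|\xi|\ \cS_j(x,\xi/|\xi|),
\]
up to errors that are \emph{quadratic} in the oscillations. Describing the gradient by a dynamical system with quadratic errors is an idea of Maz'ya and McOwen \cite{MM}, who used it for linear Euclidean equations with square-Dini coefficients. Here the system is nonlinear and the equation degenerates. The errors also grow with $\log|\xi|$, which is where the weak $\ell^1$ norm comes from.

We separate degenerate from nondegenerate scales in the manner of \cite{DM,KM}, and we use shifted $N$-functions as in \cite{DE}. Exponential integrability of $p-p_j$ replaces log-H\"older continuity in \cite{ABD} as well. The only nonlinear regularity theorem that we use is that of \cite{MZ}. We need neither higher integrability nor the absence of a Lavrentiev gap.

Sections \ref{notations} and \ref{prelim} contain notation and preliminary material. Section \ref{decay} gives the estimates between consecutive scales. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{borderline}, and Theorem \ref{thm2} in Section \ref{iff}. The examples are in Section \ref{examples}.

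\section{Notations}\label{notations}

\begin{itemize}
\item Points of $\Hn$ are written $x=(x',t)\in\R^{2n}\times\R$. We have $\X=(X_1,\dots,X_{2n})$, where
\[
X_i=\partial_{i}-\tfrac12x_{n+i}\partial_t,\qquad X_{n+i}=\partial_{n+i}+\tfrac12x_i\partial_t,
\]
and $\dv F=\sum X_iF_i$. The right invariant fields are obtained by changing the sign of $\partial_t$. The dilations are $\delta_rx=(rx',r^2t)$.

\item Balls $B_r(x)$ and the modulus of continuity $\omega_p$ refer to the Carnot--Carath\'eodory distance $d$, and $B_r=B_r(0)$. We put $\ell_\xi(x)=\xi\cdot x'$, and call the functions $b+\ell_\xi$ affine.

\item $HW^{1,s}$ is the horizontal Sobolev space, and $s'=s/(s-1)$. A function $F$ belongs to $L^{(Q,1)}$ if $\int_0s^{1/Q}F^{**}(s)\,ds/s<\infty$, where $F^{**}$ is the maximal function of its nonincreasing rearrangement.

\item A \emph{local minimizer} is a function $w\in HW^{1,1}_{\rm loc}$ of locally finite energy, whose energy on $\operatorname{supp}\varphi$ is not decreased by adding any compactly supported $\varphi\in HW^{1,1}$. With $A_s(z)=|z|^{s-2}z$, it satisfies $\int A_{p}(\X w)\cdot\X\varphi=0$ for all such $\varphi$ of finite energy.

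\item Let $\varsigma=\min\{(\gamma_1-1)/4,1/(8Q)\}$. Since $p$ is continuous, each point has a neighbourhood where $|p-p_0|\le\varsigma$ for some $p_0$ in the finite set $(\gamma_1+\varsigma\mathbb Z)\cap[\gamma_1,\gamma_2]$. All our statements are local, so we work in such a neighbourhood. With $\gamma=p_0-2\varsigma$ and $\bar\gamma=p_0+2\varsigma$ we have
\begin{equation}\label{local}
\gamma+\varsigma\le p\le\bar\gamma-\varsigma,\qquad 1<\gamma<\bar\gamma<Q'\gamma .
\end{equation}
We put $\hat\gamma=\max\{2,\bar\gamma\}$, and the parameter $q$ always lies in $[\gamma_1,\gamma_2]$.

\item Constants $c$ depend only on $n,\gamma_1,\gamma_2$ and the fixed cut-off $\chi$. Constants $C$ may depend on further data. Both may change from line to line.

\item We write $\tau(\lambda)=1+|\log\lambda|$ and $\Psi_s(t)=(1+t)^{s-2}t^2$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Algebraic lemmas}

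Let $\gamma\le s\le\bar\gamma$. The function $\Psi_s$ is convex and increases with $s$. It is comparable to $t^2$ on $[0,1]$ and to $t^s$ on $[1,\infty)$. Moreover, $\Psi_s(t)/t$ is increasing, and $\Psi_s(Lt)\le L^{\hat\gamma}\Psi_s(t)$ for $L\ge1$. By \eqref{local},
\begin{equation}\label{psis}
\Psi_{\bar\gamma}\le c\,(\Psi_\gamma+\Psi_\gamma^{Q'}).
\end{equation}
Distinguishing the cases $t_1\le\epsilon\psi t$ and $t_1>\epsilon\psi t$, we get, for $\epsilon,\psi\in(0,1]$,
\begin{equation}\label{young}
\psi^{\hat\gamma-1}\,\frac{\Psi_s(t)}t\,t_1\le\epsilon\,\psi^{\hat\gamma}\Psi_s(t)+c_\epsilon\Psi_s(t_1).
\end{equation}
For $\frac12\le|\xi|\le\frac32$, the classical inequalities for $A_s$ read
\begin{equation}\label{mono}
(A_s(\xi+z)-A_s(\xi))\cdot z\ge\Psi_s(|z|)/c,\qquad |A_s(\xi+z)-A_s(\xi)|\le c\,\Psi_s(|z|)/|z| .
\end{equation}

\begin{lemma}\label{alg}
Let $P,q\in[\gamma+\varsigma,\bar\gamma-\varsigma]$ and $|\sigma|+|P-q|\le\eta$. Put $\Theta=\eta^2e^{c\eta}$, with $c$ large enough. Then, for $t\ge0$, $\epsilon>0$, $|\ee|=1$ and $z\in\R^{2n}$,
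\begin{gather}
\Psi_\gamma(t)\le c\,e^\sigma\Psi_P(t)+c\Theta,\qquad e^\sigma\Psi_P(t)\le c\Psi_{\bar\gamma}(t)+c\Theta,\label{W1}\\
\eta e^\eta t\le\epsilon\,e^\sigma\Psi_P(t)+c_\epsilon\Theta,\label{W2}\\
\big|e^\sigma A_P(\ee+z)-\ee-M_{q,\ee}z-\sigma\ee\big|\le c\,e^\sigma\Psi_P(|z|)+c\Theta .\label{W3}
\end{gather}
\end{lemma}

\begin{proof}
For $\eta\le1$, \eqref{W1} follows from the monotonicity of $\Psi_s$ in $s$. For $\eta>1$ it is trivial if $t\le1$. If $t>1$, it follows from Young's inequality in the forms $t^\gamma\le e^\sigma t^P+e^{c\eta}$ and $e^\sigma t^P\le t^{\bar\gamma}+e^{c\eta}$.

For \eqref{W2}, apply $bt\le\epsilon\Psi_P(t)+c_\epsilon(b^2+b^{\max\{2,\gamma'\}})$ with $b=\eta e^{\eta-\sigma}$, and multiply by $e^\sigma$.

If $|z|\le1/2$ and $\eta\le1$, then \eqref{W3} is Taylor's formula in $(\sigma,P,z)$ at $(0,q,0)$; note that $\partial_PA_P(\ee)=0$. Otherwise we bound its left side by $c\,e^\sigma\Psi_P(|z|)+c\Psi_\gamma(|z|)+ce^\eta$ and use \eqref{W1}. The term $e^\eta$ is at most $\Theta$ if $\eta>1$, and at most $c\,e^\sigma\Psi_P(|z|)$ if $\eta\le1$ and $|z|>1/2$.
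\end{proof}

\subsection{Sobolev inequalities and subelliptic \texorpdfstring{$q$}{q}-harmonic functions}

We use the inequality $\|f-(f)_{B_1}\|_{L^{Q'}(B_1)}\le c\|\X f\|_{L^1(B_1)}$ and the compactness of the embedding $HW^{1,\gamma}(B_1)\subset L^{\bar\gamma}(B_1)$; see \cite{GN}.

\begin{lemma}\label{sob}
If $f\in HW^{1,\gamma}(B_1)$ has mean zero, then
\[
\Big(\fint_{B_1}\Psi_\gamma(|f|)^{Q'}\Big)^{1/Q'}\le c\fint_{B_1}\Psi_\gamma(|\X f|).
\]
\end{lemma}

\begin{proof}
Let $b$ be a median of $f$, and let $G=\Psi_\gamma(|f-b|)\operatorname{sign}(f-b)$. Since $0$ is a median of $G$, we have $\|G\|_{L^{Q'}}\le c\|\X G\|_{L^1}$. By \eqref{young}, $|\X G|\le\epsilon|G|+c_\epsilon\Psi_\gamma(|\X f|)$, and the first term can be absorbed. Finally, $\Psi_\gamma(|b|)\le\fint|G|$ by Jensen's inequality.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.3]{MZ}}]\label{MZthm}
If $1<q<\infty$ and $v\in HW^{1,q}_{\rm loc}$ is a weak solution of $\dv A_q(\X v)=0$, then $\X v$ is locally H\"older continuous.
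\end{theorem}

\subsection{The linearized operators}

The function $\Gamma=\Gamma_{q,\ee}$ is homogeneous of degree $2-Q$ and satisfies $\Gamma(y^{-1})=\Gamma(y)$, and $\cL=\cL_{q,\ee}$ is hypoelliptic \cite{Folland}.

\begin{lemma}
$\Gamma_{q,\ee}(y)$ is even in $y'$, and jointly smooth in $(q,\ee,y)$ for $y\ne0$.
\end{lemma}

\begin{proof}
Apply a unitary map taking $\ee$ to the first basis vector, and then the symplectic scaling of $(x_1,x_{n+1})$ by the factors $(q-1)^{\mp1/4}$. This is an automorphism of $\Hn$, and it can be chosen locally smooth in $(q,\ee)$. It transforms $\cL$ into $\sum_ia_i(X_i^2+X_{n+i}^2)$, with $a=(\sqrt{q-1},1,\dots,1)$. The heat kernel of this operator at time one is \cite{BGG}
\[
h_a(x)=\frac1{2\pi}\int_\R e^{\mathrm i\lambda t}\prod_{i=1}^n\frac{\lambda}{4\pi\sinh(a_i\lambda)}\exp\Big(-\frac{\lambda(x_i^2+x_{n+i}^2)}{4\tanh(a_i\lambda)}\Big)\,d\lambda .
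\]
It is a Schwartz function that depends smoothly on $a$. The fundamental solution is $\int_0^\infty s^{-Q/2}h_a(\delta_{1/\sqrt s}x)\,ds$, and the claim follows.
\end{proof}

Consequently
\begin{equation}\label{kernel}
\cS_{r/2,r}f(x;q,\ee)=\int f(x\cdot\delta_ry)\,k_{q,\ee}(y)\,dy,
\end{equation}
where $k_{q,\ee}\in C_c^\infty(B_{1/2})$ has mean zero, is even in $y'$, and depends smoothly on $(q,\ee)$. Also $\cS_{\rho,r}=\cS_{\rho,s}+\cS_{s,r}$. In particular,
\begin{equation}\label{sizes}
\beta_j(x)\le c\fint_{B^j(x)}|p-p_j(x)|\le c\,\oo_j(x)\le c\,\omega_p(r_j).
\end{equation}

The field $g=g_{q,\ee}$ satisfies $\cL g=0$ away from $0$. Hence $\cL[(1-\chi_r)g]$ is smooth, with compact support in $B_{r/2}$. We define the \emph{slope} of $u$ at $x$ and scale $r$ by
\[
\cD^{q,\ee}_ru(x)=\int u(x\cdot y)\,\cL[(1-\chi_r)g](y)\,dy .
\]

\begin{lemma}\label{lin}
\begin{enumerate}[(a)]
\item If $\cL h=0$ in $B_{r/2}(x)$, then $\cD_rh(x)=\X h(x)$. Moreover, $|\cD_ru(x)-\xi|\le c\fint_{B_r(x)}|\X u-\xi|$ for all $u$ and $\xi$.
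\item Let $\dv(M_{q,\ee}\X u+F)=0$ in $B_{1/2}$, with $u\in HW^{1,1}(B_{1/2})$ and $F\in L^1(B_{1/2})$. Then, for $\rho<r\le1$,
\begin{equation}\label{green}
\cD_\rho u(0)-\cD_ru(0)=\int(F\cdot\X)\big[(\chi_r-\chi_\rho)g\big].
\end{equation}
Moreover, $u=h+u_0$ in $B_{1/2}$, where $\cL h=0$ and
\[
\|u_0\|_{L^1(B_{1/2})}\le c\|F\|_{L^1(B_{1/2})},\qquad \|h\|_{C^2(B_{1/4})}\le c\|h\|_{L^1(B_{1/2})}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in C_c^\infty$ we have $u(x)=-\int\Gamma(x^{-1}y)\cL u(y)\,dy$, and therefore $\X u(0)=\int g\,\cL u$. Integrating by parts, we get $\cD_ru(0)=\X u(0)-\int\chi_rg\,\cL u$. This identity is local, and it gives the first claim in (a). The second follows by subtracting an affine function and using Poincar\'e's inequality.

To obtain \eqref{green}, test the equation with the components of $(\chi_r-\chi_\rho)g$. Next, let
\[
u_0(x)=-\int_{B_{1/2}}F(y)\cdot(\X\Gamma)(x^{-1}y)\,dy .
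\]
Then $\cL u_0=-\dv F$ in $B_{1/2}$, and the bound on $u_0$ holds because $\X\Gamma$ is locally integrable. As in (a), $h=u-u_0$ satisfies
\[
h(x)=-\int h(y)\,\cL[(1-\chi_{1/4})\Gamma](x^{-1}y)\,dy\qquad\text{for }x\in B_{1/4},
\]
which gives the bound on $h$.
\end{proof}

\section{Decay estimates}\label{decay}

\subsection{Basic setup}

Fix a local minimizer $w$ and a point $x$, which we often omit from the notation. All balls $B^j$ are assumed to lie compactly in the domain of $w$. For $\xi\ne0$ put
\[
a_j=\Big(\fint_{B^j}|\X w|^\gamma\Big)^{1/\gamma},\qquad E(j,\xi)=\Big(\fint_{B^j}\Psi_\gamma\Big(\frac{|\X w-\xi|}{|\xi|}\Big)\Big)^{1/2}.
\]
Given $j$ and $\lambda>0$, we rescale by setting
\[
v(y)=\frac{w(x\cdot\delta_{r_j}y)}{\lambda r_j},\quad P(y)=p(x\cdot\delta_{r_j}y),\quad q=p_j,\quad \sigma=(P-q)\log\lambda,\quad \eta=\tau(\lambda)|P-q| .
\]
Then
\begin{equation}\label{resc}
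\dv\cA(\X v)=0\quad\text{in }B_1,\qquad\text{where }\cA(z)=e^{\sigma(y)}A_{P(y)}(z).
\end{equation}
Since $v\in HW^{1,\gamma}(B_1)\subset L^{\bar\gamma}(B_1)$, we may test \eqref{resc} with the product of a cut-off function and $v$ minus an affine function.

With $\kappa=\tau(\lambda)\oo_j$ we have $\fint_{B_1}e^{\eta/\kappa}\le2$ (or $\eta=0$, if $\kappa=0$). Hence the function $\Theta$ of Lemma \ref{alg} satisfies
\begin{equation}\label{theta}
\fint_{B_1}\eta\le\kappa,\qquad \fint_{B_1}\Theta\le c\kappa^2\qquad\text{if }\kappa\le1/c .
\end{equation}

\subsection{The degenerate alternative}

\begin{lemma}\label{deg}
For every $\varepsilon>0$ there is $N=N(\varepsilon,n,\gamma_1,\gamma_2)$ with the following property. If $a_j\le\lambda$ and $\tau(\lambda)\oo_j\le1/N$, then for some $i\in\{j+1,\dots,j+N\}$ either
\begin{enumerate}[(1)]
\item $a_i\le\lambda/2$, or
\item $E(i,\xi)\le\varepsilon$ for some $\xi$ with $\lambda/4\le|\xi|\le N\lambda$.
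\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the claim fails for every $N=k$. Rescaling gives solutions $v_k$ of \eqref{resc}, which we take with mean zero, such that $\fint_{B_1}|\X v_k|^\gamma\le1$ and $\fint_{B_1}e^{k\eta_k}\le2$. Along a subsequence, $q_k\to q$, $\eta_k\to0$ a.e., and $v_k\to v$ weakly in $HW^{1,\gamma}(B_1)$ and strongly in $L^{\bar\gamma}(B_1)$. For each $s<\infty$, the functions $e^{\eta_k}$ are eventually bounded in $L^s$.

Let $0\le\psi\in C_c^\infty(B_1)$, with $\psi\le1$. Testing with $\psi^{\bar\gamma}v_k$ gives
\[
\int\psi^{\bar\gamma}e^{\sigma_k}|\X v_k|^{P_k}\le C\int e^{\sigma_k}|v_k|^{P_k}\le C\int\big(|v_k|^{\bar\gamma}+e^{c\eta_k}\big)\le C .
\]
By \eqref{local} and Young's inequality, $\X v_k$ is then bounded in $L^{\gamma+\varsigma/2}_{\rm loc}$, and $F_k=\cA_k(\X v_k)$ is bounded in $L^{\bar\gamma'}_{\rm loc}$. Let $F$ be a weak limit of $F_k$. Then $\dv F=0$.

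On a set where $\eta_k\to0$ uniformly we have, for $s<q$, $s_1<q'$ and $k$ large,
\[
|\X v_k|^s+|F_k|^{s_1}\le2+4e^{\sigma_k}|\X v_k|^{P_k}.
\]
So Egorov's theorem and lower semicontinuity give $\X v\in L^q_{\rm loc}$ and $F\in L^{q'}_{\rm loc}$. It follows that
\[
\int\psi F_k\cdot\X v_k=-\int v_kF_k\cdot\X\psi\ \longrightarrow\ -\int vF\cdot\X\psi=\int\psi F\cdot\X v .
\]
Hence, for every bounded measurable field $Z$,
\begin{equation}\label{minty}
0\le\int\psi\,(F_k-\cA_k(Z))\cdot(\X v_k-Z)\ \longrightarrow\ \int\psi\,(F-A_q(Z))\cdot(\X v-Z).
\end{equation}
By density the limit is nonnegative for all $Z\in L^q_{\rm loc}$, and Minty's argument gives $F=A_q(\X v)$. By Theorem \ref{MZthm}, $\X v$ is continuous in $B_1$. We may therefore take $Z=\X v$ in \eqref{minty}. This shows that $\X v_k\to\X v$ locally in measure, and hence in $L^\gamma_{\rm loc}$.

If $|\X v(0)|\le1/4$, then (1) holds for large $k$, with $i-j$ fixed and large. Otherwise (2) holds in the same way, with $\xi=\lambda_k\X v(0)$. Both cases contradict our assumption.
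\end{proof}

\subsection{Linearization with a quadratic error}

\begin{lemma}\label{nondeg}
There are $\nu\in\mathbb N$ and $\varepsilon_0>0$, depending only on $n,\gamma_1,\gamma_2$, with the following property. Let $\xi\ne0$, $\ee=\xi/|\xi|$, $E=E(j,\xi)$ and $\kappa=\tau(|\xi|)\oo_j$, and suppose that $\cE:=E+\kappa\le\varepsilon_0$. Then $\xi'=\cD^{p_j,\ee}_{r_{j+\nu}}w(x)$ satisfies
\begin{gather}
|\xi'-\xi|\le c|\xi|\cE\le|\xi|/2,\qquad E(j+\nu,\xi')\le E/2+c\kappa,\label{Na}\\
\Big|\xi'-\cD^{p_j,\ee}_{r_j}w(x)-|\xi|\log|\xi|\sum_{i=j}^{j+\nu-1}\cS_i(x,\ee)\Big|\le c|\xi|\cE^2,\label{Nb}\\
\big|\xi'-\cD^{p_{j+\nu},\,\xi'/|\xi'|}_{r_{j+\nu}}w(x)\big|\le c|\xi|\cE^2 .\label{Nc}
\end{gather}
\end{lemma}

\begin{proof}
Rescale with $\lambda=|\xi|$. Let $u$ be $v-\ell_\ee$ minus its mean over $B_1$, and put $z=\X u$. We may assume $\cE>0$. By Jensen's inequality, Lemma \ref{sob} and \eqref{psis},
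\begin{equation}\label{ubounds}
\fint_{B_1}(|u|+|z|)\le cE,\qquad \fint_{B_1}\Psi_\gamma(|u|)^{Q'}\le cE^{2Q'},\qquad \fint_{B_1}\Psi_{\bar\gamma}(|u|)\le cE^2 .
\end{equation}

\textbf{Step 1: Caccioppoli inequality.} Let $|\zeta|\le1/2$, $b\in\R$, $\rho\le1/2$ and $f=u-b-\ell_\zeta$. We claim that
\begin{equation}\label{cacc}
\fint_{B_\rho}\big[e^\sigma\Psi_P(|\X f|)+\Psi_\gamma(|\X f|)\big]\le c\fint_{B_{2\rho}}\Psi_{\bar\gamma}(|f|/\rho)+c\rho^{-Q}\kappa^2 .
\end{equation}
Let $\psi$ be a cut-off function between $B_\rho$ and $B_{2\rho}$, and put $\varphi=\psi^{\hat\gamma}f$. Since $A_q(\ee+\zeta)$ is constant, \eqref{resc} gives
\[
\int\big(\cA(\ee+\zeta+\X f)-\cA(\ee+\zeta)\big)\cdot\X\varphi=\int\big(A_q(\ee+\zeta)-\cA(\ee+\zeta)\big)\cdot\X\varphi .
\]
On the left we use \eqref{mono} and \eqref{young}. On the right we use $|A_q(\ee+\zeta)-\cA(\ee+\zeta)|\le c\eta e^\eta$ and \eqref{W2}. After absorption,
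\[
\int\psi^{\hat\gamma}e^\sigma\Psi_P(|\X f|)\le c\int_{B_{2\rho}}\big[e^\sigma\Psi_P(|f|/\rho)+\Theta\big].
\]
Now \eqref{W1} and \eqref{theta} yield \eqref{cacc}.

\textbf{Step 2: The linearized equation.} Put $G=\cA(\ee+z)-\ee-M_{q,\ee}z-\sigma\ee$. Apply \eqref{W3}, and then \eqref{cacc} with $f=u$ and $\rho=1/2$. Together with \eqref{theta} and \eqref{ubounds}, this gives
\begin{equation}\label{lineq}
\dv(M_{q,\ee}\X u+\sigma\ee+G)=0,\qquad \|\sigma\|_{L^1(B_1)}\le c\kappa,\qquad \|G\|_{L^1(B_{1/2})}\le c\cE^2 .
\end{equation}
Decompose $u=h+u_0$ by Lemma \ref{lin}(b). Then
\[
\|u_0\|_{L^1(B_{1/2})}\le c(\kappa+\cE^2),\qquad \|h\|_{C^2(B_{1/4})}\le c\cE,\qquad \fint_{B_{1/4}}\Psi_\gamma(|u_0|)^{Q'}\le c\cE^{2Q'},
\]
where the last bound follows from the second one and \eqref{ubounds}.

Let $1\le L\le1/\cE$. Where $|u_0|\le L\cE$ we have $\Psi_{\bar\gamma}(|u_0|)\le cL\cE|u_0|$. Elsewhere, \eqref{psis} gives $\Psi_{\bar\gamma}(|u_0|)\le c(L\cE)^{2-2Q'}\Psi_\gamma(|u_0|)^{Q'}$. Hence
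\begin{equation}\label{u0}
\fint_{B_{1/4}}\Psi_{\bar\gamma}(|u_0|)\le cL\cE(\kappa+\cE^2)+cL^{2-2Q'}\cE^2 .
\end{equation}

\textbf{Step 3: Decay.} Let $\theta=2^{-\nu}\le1/8$ and $\zeta=\cD^{q,\ee}_\theta u(0)$, so that $\xi'=|\xi|(\ee+\zeta)$. By Lemma \ref{lin}(a),
\[
|\zeta-\X h(0)|=|\cD^{q,\ee}_\theta u_0(0)|\le c_\theta(\kappa+\cE^2).
\]
Thus $|\zeta|\le c_\theta\cE\le1/2$ if $\varepsilon_0$ is small. By Taylor's formula, $f=u-h(0)-\ell_\zeta$ satisfies
\[
|f|\le|u_0|+c\theta^2\cE+c_\theta(\kappa+\cE^2)\qquad\text{in }B_{2\theta}.
\]
We insert this in \eqref{cacc} with $\rho=\theta$, and use \eqref{u0} and $L\cE\kappa\le\cE^2/L+L^3\kappa^2$. We obtain
\[
E(j+\nu,\xi')^2\le\big[c\theta^2+c_\theta(L^{2-2Q'}+L^{-1}+L\cE)\big]\cE^2+c_\theta L^3\kappa^2 .
\]
Choose first $\theta$, then $L$, and then $\varepsilon_0$, so that the bracket is at most $1/4$. This proves \eqref{Na}.

\textbf{Step 4: The increment of the slope.} By \eqref{green} and \eqref{lineq},
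\[
\big|\cD_\theta u(0)-\cD_1u(0)-\log|\xi|\;\cS_{r_{j+\nu},r_j}p(x;p_j,\ee)\big|\le c\cE^2 .
\]
For $j\le i\le j+\nu$ we have $|p_i-p_j|\le c\,\oo_j$ and $\fint_{B^i}|p-p_i|\le c\,\oo_j$. So, by \eqref{kernel}, $\cS_{r_{j+\nu},r_j}p(x;p_j,\ee)$ differs from $\sum_{i=j}^{j+\nu-1}\cS_i(x,\ee)$ by at most $c\,\oo_j^2$. This proves \eqref{Nb}.

Finally, the two slopes in \eqref{Nc} agree on affine functions, and their parameters differ by at most $c\cE$. Their difference is therefore at most $c|\xi|\cE\|u\|_{L^1(B_1)}\le c|\xi|\cE^2$.
\end{proof}

\subsection{Chains of slopes}

Let $\varepsilon\le\varepsilon_0/2$ be so small that
\begin{equation}\label{comp}
E(j,\xi)\le\varepsilon\quad\Longrightarrow\quad|\xi|/2\le a_j\le2|\xi| .
\end{equation}
We shall reduce $\varepsilon$ once more in Lemma \ref{long}. Let $N$ be given by Lemma \ref{deg} for this $\varepsilon$. Choose $\kappa_*\le\min\{1/N,\varepsilon\}$ such that $c\kappa_*\le\varepsilon/2$, with $c$ as in \eqref{Na}.

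Suppose that $E(j_0,\xi_0)\le\varepsilon$. Put
\[
j_k=j_0+k\nu,\qquad E_k=E(j_k,\xi_k),\qquad \kappa_k=\tau(|\xi_k|)\oo_{j_k},\qquad \cE_k=E_k+\kappa_k .
\]
As long as $\kappa_k\le\kappa_*$, we define $\xi_{k+1}$ from $(j_k,\xi_k)$ by Lemma \ref{nondeg}. We call $(\xi_k)$ the \emph{chain} starting at $(j_0,\xi_0)$. By \eqref{Na},
\begin{equation}\label{Ek}
E_{k+1}\le E_k/2+c\kappa_k\le\varepsilon,\qquad E_{k+1}^2\le E_k^2/3+c\kappa_k^2 .
\end{equation}
Combine \eqref{Nb} with \eqref{Nc} from the previous step, or with Lemma \ref{lin}(a) if $k=0$. This gives
\begin{equation}\label{ode}
\xi_{k+1}=\xi_k+H_k(\xi_k)+|\xi_k|\cR_k,\qquad H_k(\xi)=|\xi|\log|\xi|\sum_{j=j_k}^{j_{k+1}-1}\cS_j\Big(x,\frac\xi{|\xi|}\Big),
\end{equation}
where
\begin{equation}\label{Rk}
|\cR_0|\le c(E_0+\kappa_0^2),\qquad |\cR_k|\le c(\cE_{k-1}^2+\cE_k^2)\quad\text{for }k\ge1 .
\end{equation}
From \eqref{Ek}, \eqref{Rk} and \eqref{kernel} we get
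\begin{equation}\label{sumR}
\sum_{i=k}^l|\cR_i|\le c\Big(2^{-k}E_0+\sum_{i=0}^l\kappa_i^2\Big),\qquad |DH_k(\xi)|\le c\,\tau(|\xi|)\oo_{j_k}.
\end{equation}
The constants in \eqref{Ek}--\eqref{sumR} do not depend on $\varepsilon$.

We say that $(x,J)$ is \emph{$\varrho$-controlled} if there are $b_j\ge0$ and a nonincreasing sequence $m_j\ge0$ such that
\begin{gather*}
\Big|\sum_{j=i}^l\cS_j(x,\ee)\Big|\le m_i+\sum_{j=i}^lb_j\qquad\text{for all } J\le i\le l\text{ and }|\ee|=1,\\
m_J+\sup_{j\ge J}\oo_j+\sum_{j\ge J}(b_j+\oo_j^2+\oo_jm_j)\le\varrho .
\end{gather*}

\begin{lemma}\label{long}
If $\varepsilon$ is small enough, there is $c_1>0$ with the following property. Let $(x,J)$ be $\varrho$-controlled, $j_0\ge J$ and $E(j_0,\xi_0)\le\varepsilon$, and suppose that $\tau=\tau(|\xi_0|)$ satisfies $\tau^2\varrho\le c_1$. Then the chain is infinite, it stays in $D=\{|\xi-\xi_0|\le|\xi_0|/2\}$, and
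\[
E_l+|\xi_l-\xi_k|/|\xi_0|\le c\,(2^{-k}\varepsilon+\tau^2\varrho)\qquad\text{for }l\ge k .
\]
\end{lemma}

\begin{proof}
Suppose that $\xi_0,\dots,\xi_l\in D$. Then $\kappa_i\le2\tau\oo_{j_i}\le2\tau\varrho\le\kappa_*$ for $i\le l$, so $\xi_{l+1}$ is defined. The bound on $E_{l+1}$ follows from \eqref{Ek}.

We sum the increments as in Young's integration theory \cite{Young}. Let $c_2\ge c_1$ be a small constant. Split $\{k,\dots,l\}$ into consecutive blocks $\mathcal I$ with $\tau\sum_{i\in\mathcal I}\oo_{j_i}\le2c_2$, in such a way that this quantity is at least $c_2$ for every block except the last.

Let a block $\mathcal I$ start at $a$, and put $\Delta_{\mathcal I}=\max_{i\in\mathcal I}|\xi_{i+1}-\xi_a|/|\xi_0|$. Replacing $H_i(\xi_i)$ by $H_i(\xi_a)$ in \eqref{ode} and using the bound on $DH_i$, we find
\[
\Delta_{\mathcal I}\le c\tau\Big(m_{j_a}+\sum_{i\in\mathcal I}\sum_{j=j_i}^{j_{i+1}-1}b_j\Big)+c\,c_2\Delta_{\mathcal I}+c\sum_{i\in\mathcal I}|\cR_i| .
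\]
We fix $c_2$ so that the middle term can be absorbed. For the first block, $m_{j_a}\le\varrho$. For any other block, $m_{j_a}\le(\tau/c_2)\sum\oo_{j_i}m_{j_i}$, where the sum is over the preceding block. Summing over the blocks and using \eqref{sumR}, we obtain
\[
|\xi_{l+1}-\xi_k|\le c|\xi_0|(2^{-k}\varepsilon+\tau^2\varrho),
\]
with $c$ independent of $\varepsilon$. Taking $k=0$ shows that $\xi_{l+1}\in D$ if $\varepsilon$ and $c_1$ are small. The lemma follows by induction.
\end{proof}

From now on $\varepsilon$, $N$, $\kappa_*$ and $c_1$ are fixed, and we take $c_1\le\kappa_*$.

\section{Borderline continuity}\label{borderline}

\subsection{Pointwise bound}

If a family $(\oo_j)$ satisfies $t\,\#\{j:\oo_j>t\}\le\varrho$ for all $t>0$, then $\sup_j\oo_j\le\varrho$ and
\begin{equation}\label{weak}
\sum_j\min\{1,s^2\oo_j^2\}=\int_0^1\#\{j:s\oo_j>\sqrt t\}\,dt\le2\varrho s\qquad\text{for }s>0 .
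\end{equation}

\begin{proposition}\label{growth}
There is $\varrho_0=\varrho_0(n,\gamma_1,\gamma_2)>0$ such that, if $J\le l$ and
\[
\varrho:=\sup_{t>0}t\,\#\{J\le j\le l:\oo_j>t\}+\sum_{j=J}^l\beta_j\le\varrho_0,
\]
then $\log(3+a_j)\le(1+c\varrho)\log(3+a_J)+c$ for $J\le j\le l+1$.
\end{proposition}

\begin{proof}
Let $\bar\tau=\max_{J\le j\le l+1}\log(3+a_j)$ be attained at $l'$. We may assume that $a_{l'}>3+a_J$. Let $i$ be the last index before $l'$ with $a_i\le3+a_J$. Then $3<a_j<e^{\bar\tau}$ for $i<j\le l'$.

Call $j\in(i,l')$ \emph{good} if $3\bar\tau\oo_j\le\kappa_*$. At most $c\varrho\bar\tau$ indices are not good, and at these we only use $a_{j+1}\le ca_j$. We claim that, for every interval $[j',j'']$ of good indices,
\begin{equation}\label{goodint}
\log a_{j''+1}\le\log a_{j'}+c+c\sum_{j=j'}^{j''}\big(\bar\tau\beta_j+\bar\tau^2\oo_j^2\big).
\end{equation}

Starting at $j'$, apply Lemma \ref{deg} with $\lambda=a_j$ for as long as alternative (1) occurs. These steps decrease $a_j$. If alternative (2) occurs, it gives $(j_0,\xi_0)$ with $|\xi_0|\le Na_{j'}$, and we then follow the chain starting there. By \eqref{comp}, $\tau(|\xi_k|)\le3\bar\tau$ as long as $j_k\le j''$. So $\kappa_k\le\kappa_*$ for these $k$, and the chain continues. By \eqref{ode},
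\[
\log|\xi_{k+1}|\le\log|\xi_k|+3\bar\tau\sum_{j=j_k}^{j_{k+1}-1}\beta_j+|\cR_k|\qquad\text{if }j_{k+1}\le j''.
\]
The last index visited in $[j',j'']$ is within $N+\nu$ of $j''$. Hence \eqref{goodint} follows from \eqref{sumR} and \eqref{comp}.

The good indices form at most $1+c\varrho\bar\tau$ maximal intervals. Adding \eqref{goodint} over these and using \eqref{weak}, we get
\[
\bar\tau\le\log(3+a_J)+c+c\varrho\bar\tau .
\]
The last term can be absorbed if $\varrho_0$ is small.
\end{proof}

\subsection{Continuity}

\begin{proposition}\label{osc}
There is $c_3>0$ with the following property. Let $(x,J)$ be $\varrho$-controlled with $\varrho>0$. Let $\Lambda\ge3$, and suppose that $a_J\le\Lambda$ and $\varrho\log^2\Lambda\le c_3$. Then $a_j\le c\Lambda$ for all $j\ge J$, and there is $\xi^*\in\R^{2n}$ such that
\[
\fint_{B^j}|\X w-\xi^*|\le c\varrho\Lambda\log^2\Lambda\qquad\text{for all }j\ge J+c\log(\Lambda/\varrho).
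\]
\end{proposition}

\begin{proof}
If $c_3$ is small, then $\tau(\lambda)^2\varrho\le c_1$ for all $\lambda\in[\varrho/4,N\Lambda]$. Start with $(j,\lambda)=(J,\Lambda)$ and apply Lemma \ref{deg}. Whenever alternative (1) occurs, replace $(j,\lambda)$ by $(i,\max\{\lambda/2,\varrho\})$ and repeat. As soon as (2) occurs, follow the resulting chain. By Lemma \ref{long} and \eqref{comp}, the chain is infinite, and $a_j\le c\lambda$ from then on. Thus $a_j\le c\Lambda$ for all $j\ge J$.

After $1+\log_2(\Lambda/\varrho)$ steps of type (1) we have $\lambda=\varrho$. So if (2) does not occur while $\lambda>\varrho$, then $a_j\le c\varrho$ for $j\ge J+c\log(\Lambda/\varrho)$, and we take $\xi^*=0$.

Otherwise the chain starts at some $j_0\le J+c\log(\Lambda/\varrho)$. Take $\xi^*=\xi_k$, where $k$ is the least integer with $2^{-k}\le\varrho$. For $l\ge k$, Lemma \ref{long} gives
\[
\fint_{B^{j_l}}|\X w-\xi^*|\le c|\xi_l|E_l+|\xi_l-\xi_k|\le c|\xi_0|\tau(|\xi_0|)^2\varrho\le c\varrho\Lambda\log^2\Lambda .
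\]
The intermediate radii cost only a constant factor.
\end{proof}

Suppose that the conclusion of Proposition \ref{osc} holds, for all $j\ge J'$, at two Lebesgue points $x,y$ of $\X w$ with $d(x,y)\le r_{J'+1}$. Since $B^{J'+1}(y)\subset B^{J'}(x)$, we then have
\begin{equation}\label{twopoints}
|\X w(x)-\X w(y)|\le c\varrho\Lambda\log^2\Lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1: Boundedness.} Choose $R_1$ so small that \eqref{local} holds in $B_{3R}(x)\subset\subset\Omega$ and the number $\varrho$ in \eqref{sup} is small. By Proposition \ref{growth},
\[
|\X w(y)|\le c(3+a_i(y))^{1+c\varrho}\qquad\text{for a.e. }y\in B_R(x)\text{ and all }i\ge J .
\]
In particular, $\X w$ is locally bounded. Put $S(s)=\sup_{B_s(x)}(1+|\X w|)$ and $S_0=\fint_{B_R(x)}(1+|\X w|)$. For $R/2\le s<t\le R$, choose $i$ with $r_i\le t-s<2r_i$. Then
\[
S(s)\le c\Big(\frac R{t-s}\Big)^{2Q}\big(S(t)^{1-1/\gamma}S_0^{1/\gamma}\big)^{1+c\varrho}.
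\]
The power of $S(t)$ stays away from $1$ for small $\varrho$. Young's inequality and the standard iteration lemma \cite[Lemma 6.1]{Giusti} now give \eqref{sup}.

\textbf{Step 2: Continuity.} Let $K$ be compact, and let $\Lambda\ge3$ bound $|\X w|$ near $K$. Take $b_j=\beta_j$ and $m_j=0$. By \eqref{weak}, $(x,J)$ is $\varrho$-controlled for every $x\in K$ whenever $3\varrho_K(J)\le\varrho\le1$. We can take $\varrho$ arbitrarily small by taking $J$ large. So \eqref{twopoints} shows that $\X w$ has a continuous representative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Let $F=|\X p|$ and $d_j=r_jF^{**}(r_j^Q)$. Consecutive $d_j$ are comparable, and
\[
\sum_{j\ge J}d_j\le c\int_0^{r_J^Q}s^{1/Q}F^{**}(s)\,\frac{ds}s\ \longrightarrow\ 0 .
\]
By Poincar\'e's inequality, the mean oscillation of $p$ on any ball of radius $r_j$ is at most $cd_j$. Hence the means $p_j$ converge locally uniformly, so $p$ is continuous. Also $\beta_j\le cd_j$ by \eqref{sizes}.

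Let $D_j=\sup_{k\ge j}\frac1{k-j+1}\sum_{i=j}^kd_i$. For $k\ge j$ and $y\in B^j(x)$, telescoping gives $|p_k(y)-p_j(x)|\le c(k-j+1)D_j$. Telescoping, Poincar\'e's inequality and Fubini's theorem also give
\[
\fint_{B^j(x)}|p(y)-p_k(y)|\,dy\le cr_k\fint_{B^{j-1}(x)}F\le c\,2^{j-k}D_j .
\]
So $|p-p_j(x)|\le c(k-j+1)D_j$ outside a subset of $B^j(x)$ of relative measure at most $c\,2^{j-k}$. As $k\ge j$ is arbitrary, $\oo_j(x)\le cD_j$. The weak type $(1,1)$ inequality for the discrete maximal function now yields
\[
\varrho_K(J)\le c\sum_{j\ge J}d_j .
\]
If $F\in L^{(Q,1)}\log L$, the right side is at most $C/J$.

(b) The John--Nirenberg inequality \cite{Buckley} bounds $\oo_j(x)$ by a constant times the largest mean oscillation of $p$ on the balls contained in $B_{cr_j}(x)$. Hence $j\oo_j\to0$ locally uniformly. Moreover,
\[
t\,\#\{j\ge J:\oo_j>t\}\le\sup_{j\ge J}j\oo_j .
\]
By \eqref{kernel}, $\beta_j$ is bounded by a constant times the $j$th term of the series in (b).
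\end{proof}

\section{A necessary and sufficient condition}\label{iff}

\subsection{Basic setup}

In this section $\omega_j=\omega(r_j)$, $\mu_j=\mu(r_j)$ and $W_j=\exp\sum_{0\le i<j}\omega_i$. Then $W_j$ is comparable to $W(r_j)^{1/\log2}$.

Let $\omega_J$ be small. We split $[J,j)$ into blocks on which $\sum\omega_i$ is comparable to a small constant, the last block possibly having a smaller sum. By \eqref{sizes}, Proposition \ref{growth} applies on each block. Thus there is $C_0=C_0(n,\gamma_1,\gamma_2)$ such that
\begin{equation}\label{apriori}
\log(3+a_j)\le C_0\,(W_j/W_J)^{C_0}\log(3+a_J)\qquad\text{for }j\ge J .
\end{equation}
We shall enlarge $C_0$ once below, and we set $C_*=4C_0/\log2$.

By \eqref{adm}, $\mu_jW_j^{4C_0}\le C\mu_JW_J^{4C_0}$ for $j\ge J$. For $a>0$, telescoping gives $\sum_{j\ge J}\omega_jW_j^{-a}\le C_aW_J^{-a}$. Hence, for $0\le b\le3C_0$,
\begin{equation}\label{tails}
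\mu_jW_j^b\to0,\qquad \mu_jW_j^b\le C\mu_JW_J^b\quad(j\ge J),\qquad \sum_{j\ge J}\omega_j\mu_jW_j^b\le C\mu_JW_J^b .
\end{equation}
For the first claim, distinguish whether or not $W_j$ is bounded. We also have $\omega_j\le C\mu_j$, $\mu_j\le C\mu_{2j}$, and therefore $\log(1/\mu_j)\le C\log j$.

By \eqref{kernel}, replacing $p_j(x)$ by $p(x)$ changes $\cS_j(x,\ee)$ by at most $c\omega_j^2$. Also $|\cS_{\rho,r}p|\le c\omega(r)$ if $r/2\le\rho<r$. So (ii) is equivalent to the locally uniform bound
\begin{equation}\label{iiprime}
\Big|\sum_{j=i}^l\cS_j(x,\ee)\Big|\le C\mu_i\qquad\text{for all large }i\text{ and all }l\ge i .
\end{equation}

\begin{lemma}\label{affine}
Let $B=B^j(x_0)$, and let $w_\zeta$ be the minimizer of $I$ in $\ell_\zeta+HW_0^{1,\gamma}(B)$. The map $\zeta\mapsto\X w_\zeta\in L^1(B)$ is odd and continuous. If $\zeta\ne0$ and $\kappa=\tau(|\zeta|)\omega_p(r_j)\le1$, then
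\[
\fint_B\Psi_\gamma\big(|\X w_\zeta-\zeta|/|\zeta|\big)\le c\kappa^2 .
\]
\end{lemma}

\begin{proof}
Existence, uniqueness and oddness follow from the direct method and strict convexity. Testing with $w_\zeta-w_{\zeta'}-\ell_{\zeta-\zeta'}$ gives
\[
\int_B\big(A_p(\X w_\zeta)-A_p(\X w_{\zeta'})\big)\cdot(\X w_\zeta-\X w_{\zeta'})\le C|\zeta-\zeta'|
\]
for bounded $\zeta,\zeta'$. This implies continuity in measure. Since the gradients are bounded in $L^\gamma$, we get continuity in $L^1$.

For the last claim, rescale with $\lambda=|\zeta|$, so that $\eta\le2\kappa$. Let $z=\X v-\zeta/|\zeta|$. Testing with $v$ minus its boundary datum and using \eqref{mono}, we get $\int\Psi_\gamma(|z|)\le c\kappa\int|z|$. Young's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\textbf{(ii) implies (i).} Let $x\in\overline{B_{R/2}(x_0)}$. The constants below do not depend on $x$, and depend on $w$ only through $K_0$.

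By \eqref{iiprime} and \eqref{tails}, $(x,J)$ is $C\mu_J$-controlled for all large $J$, with $b_j=0$ and $m_j=C\mu_j$. By \eqref{apriori}, $\log(3+a_J)\le CW_J^{C_0}$. Since $\mu_JW_J^{2C_0}\to0$, Proposition \ref{osc} applies at some fixed large $J_1$. It gives $\Lambda\ge3$ such that $a_j\le\Lambda$ for all $j\ge J_1$.

Now apply Proposition \ref{osc} again, with this $\Lambda$, at an arbitrary large $J$. Since $c\log(\Lambda/\mu_J)\le J$, estimate \eqref{twopoints} gives
\[
|\X w(x)-\X w(y)|\le C\mu_J\le C\mu_{2J+3}\qquad\text{if }d(x,y)\le r_{2J+1}.
\]
Together with the bound $|\X w|\le\Lambda$, this is (i).\smallskip

\noindent\textbf{(i) implies (ii).} Fix $x_0\in\Omega$ and a large $J$. For $|\zeta|=3$, let $w_\zeta$ be the minimizer of Lemma \ref{affine} in $B^{J-2}(x_0)$. For $x\in B^J(x_0)$ we have $E(J,\zeta)\le C\mu_J$, so we may consider the chain of $w_\zeta$ at $x$ that starts at $(J,\zeta)$.

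\textbf{Step 1: The chain stays outside the unit ball.} This step does not use (i), and its constants do not depend on $J$. Put $t_k=\log|\xi_k|$ and $V_k=(W_{j_k}/W_J)^{C_0}$. We claim that the chain is infinite, and that $V_kt_k\ge1$ for all $k$.

Since $t_0=\log3$, this holds for $k=0$. Suppose that it holds up to $k$. By \eqref{comp}, \eqref{apriori} and \eqref{tails},
\[
\kappa_i\le cV_i\omega_{j_i}\le C\mu_J\quad(i\le k),\qquad \sum_{i\le k}V_i\kappa_i^2\le C\sum_{j\ge J}\omega_j\mu_j(W_j/W_J)^{3C_0}\le C\mu_J .
\]
In particular, $\xi_{k+1}$ is defined. For large $J$ we have $V_{i+1}\le2V_i$. So \eqref{Ek} and \eqref{Rk} give $\sum_{i\le k}V_i|\cR_i|\le C\mu_J$. By \eqref{ode},
\[
t_{i+1}\ge(1-c\,\omega_{j_i})t_i-c|\cR_i| .
\]
If $C_0\ge2c$, then $V_{i+1}(1-c\,\omega_{j_i})\ge V_i$. Hence $V_{k+1}t_{k+1}\ge\log3-C\mu_J\ge1$ for large $J$, which proves the claim. We now fix $J$.

\textbf{Step 2: Every direction is attained.} By (i), the functions $\X w_\zeta$ are uniformly bounded on $B^{J-1}(x_0)$, with modulus of continuity $C\mu$. Together with Lemma \ref{lin}(a), this gives
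\begin{equation}\label{close}
|\xi_k-\X w_\zeta(x)|+E_k\le C\mu_{j_k}.
\end{equation}
Therefore $|\X w_\zeta(x)|\ge1+1/V_k-C\mu_{j_k}$ for every $k$. Since $V_k\mu_{j_k}\to0$, there is $\delta>0$, independent of $x$ and $\zeta$, such that $|\X w_\zeta(x)|\ge1+\delta$.

By Lemma \ref{affine} and equicontinuity, $\zeta\mapsto\X w_\zeta(x)/|\X w_\zeta(x)|$ is an odd continuous map between two spheres of dimension $2n-1$. By the Borsuk--Ulam theorem it is onto.

\textbf{Step 3: Conclusion.} Given $\ee$, choose $\zeta$ such that $\X w_\zeta(x)=\lambda\ee$, where $1+\delta\le\lambda\le C$. All the $\xi_i$ lie in $\{1\le|\xi|\le C\}$. So \eqref{sumR} and \eqref{close} give
\[
|H_i(\xi_i)-H_i(\lambda\ee)|\le C\omega_{j_i}\mu_{j_i}.
\]
For $k\ge1$, \eqref{Ek}, \eqref{Rk} and \eqref{close} give
\[
\sum_{i\ge k}|\cR_i|\le cE_{k-1}^2+C\sum_{j\ge j_{k-1}}\omega_j^2\le C\mu_{j_k}.
\]
Summing \eqref{ode} and using \eqref{tails}, we obtain
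\[
\lambda\log\lambda\,\Big|\sum_{j=j_k}^{j_l-1}\cS_j(x,\ee)\Big|\le|\xi_l-\xi_k|+C\mu_{j_k}\le C\mu_{j_k}\qquad\text{for }l>k\ge1 .
\]
Since $|\cS_j|\le c\,\omega_j$, this proves \eqref{iiprime} for $x\in B^J(x_0)$, and (ii) follows by a covering argument.\smallskip

For the last assertion of the theorem, choose $\omega\ge\omega_p$ with $\omega(r)\log(1/r)\to0$. For every $\epsilon>0$ we then have
\[
W(\rho)/W(r)\le C_\epsilon\big(\log(2/\rho)/\log(2/r)\big)^\epsilon\qquad\text{for }0<\rho<r\le1 .
\]
So \eqref{adm} holds for $\mu(r)=\log^{-a}(1/r)$. \qed

\section{Examples}\label{examples}

\subsection{Exponents beyond the Dini class}\label{positive}

\emph{Laminates.} Let $p=P(x_1)$ be vanishing log-H\"older continuous, and fix $x$. Let $h=h(y_1)$ solve
\[
(M_{q,\ee})_{11}\,h'=-\ee_1\big(P-P(x_1)\big).
\]
Then $\dv(M_{q,\ee}\X h+p\,\ee)=0$. By \eqref{green} and Lemma \ref{lin}(a),
\[
|\cS_{\rho,r}p(x;q,\ee)|=|\cD_\rho h(x)-\cD_rh(x)|\le c\,\omega_p(r).
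\]
By Theorem \ref{thm2}, every local minimizer has a locally log-H\"older continuous horizontal gradient.\smallskip

\noindent\emph{Lacunary series.} Let
\[
p=2+\sum_{k\ge2}\frac{2^{-k}}k\cos(2^{2^k}x_1)\cos(2^{2^k}x_2).
\]
Then $\omega_p(r_j)\le c/(j\log j)$. The $j$th term of the series in Corollary \ref{cor}(b), with $C^1$ test functions, is at most $c\sum_k2^{-k}2^{-|j-2^k|}$. So the corollary applies.

On the other hand, test $p-p_j$ against a bump function multiplied by the $k$th product of cosines. This shows that $\fint_{B^j}|p-p_j|\ge2^{-k}/(ck)$ for $2^{k-1}\le j\le\frac34\,2^k$ and $k$ large. The mean oscillations of $p$ are therefore not summable. In particular, $p$ is not Dini continuous and $\X p\notin L^{(Q,1)}$.

\subsection{Proof of Proposition \ref{sharp}}

Let $\pi x=(x_1,x_2)=e^{-s}(\cos\vartheta,\sin\vartheta)$. The map $\pi$ is a $1$-Lipschitz homomorphism from $\Hn$ onto $\R^2$. On functions of $\pi x$, the operator $\X$ is the Euclidean gradient. Both examples are defined on a small ball about $0$, and have the form $p=P\circ\pi$ with $P(0)=2$ and
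\[
|P-2|+e^{-s}|\nabla P|\le C\mathfrak a(s),\qquad\text{where }\mathfrak a(s)=\frac1{s\log s}\ \text{ or }\ \mathfrak a(s)=\frac1s .
\]
This implies $\omega_p(r)\le C\mathfrak a(\log\frac1r)$.

We first reduce the estimates on $\cS$ to the origin. By \eqref{kernel},
\[
\cS_{r_{j+1},r_j}p(x;q,\ee)=\int_{\R^2}P(\pi x+r_jz)\,\tilde k(z)\,dz,
\]
where $\tilde k$ is smooth, has mean zero and is supported in $\{|z|\le1/2\}$. If $|\pi x|\le r_j$, this differs from its value at $x=0$ by at most $C\mathfrak a(j)|\pi x|/r_j$. If $|\pi x|>r_j$, it is bounded by $C\mathfrak a(\log\frac1{|\pi x|})\,r_j/|\pi x|$. These errors add up to at most $C\mathfrak a(J)$ over $j\ge J$. So it suffices to estimate the sums at $x=0$, uniformly in $q$ and $\ee$.\smallskip

\noindent\textbf{Part (b).} We use a classical type of singular solution; compare \cite{PS}. Let $a(\vartheta)=\exp(\cos3\vartheta)$. Let $\alpha^2$ be the first positive eigenvalue of $-(af')'=\alpha^2af$ on the circle, with eigenfunction $f$.

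Since $a$ has period $2\pi/3$, we have $\int a\cos\vartheta=\int a\cos2\vartheta=0$. Thus $\cos\vartheta$ is admissible in the Rayleigh quotient, and gives it the value $1$. It is not an eigenfunction, so $0<\alpha<1$.

The function $w=e^{-\alpha s}f(\vartheta)$ solves $\dv(a\X w)=0$ in the sense of distributions. Since $f$ and $f'$ have no common zero, $\log|\X w|=(1-\alpha)s+b(\vartheta)$ with $b$ smooth. In particular, $\X w$ is unbounded. Put
\[
p=2+\frac{\cos3\vartheta}{\log|\X w|}=2+\frac{\cos3\vartheta}{(1-\alpha)s}+O(s^{-2}).
\]
Then $A_p(\X w)=a\X w$. This field lies in $L^m$ for every $m<2/(1-\alpha)$, and so in $L^{(\inf p)'}$ if the ball is small. The equation therefore holds for all compactly supported test functions of finite energy. By convexity, $w$ is a local minimizer.

The function $\cos(3\vartheta)/s$ is odd in $x'$, while $k_{q,\ee}$ is even. Hence $|\cS_{r_{j+1},r_j}p(0;q,\ee)|\le C/j^2$ for all $q$ and $\ee$. This proves (b).\smallskip

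\noindent\textbf{Part (a).} Let $\mathfrak a(s)=1/(s\log s)$ and $\phi(s)=8(\log s)^{1/8}$, so that $\phi'=\mathfrak a(s)(\log s)^{1/8}$. Put
\[
p=2+\mathfrak a(s)\cos\big(2\vartheta-2\phi(s)\big),\qquad f_\phi=\cos(2\vartheta-2\phi),\qquad s_j=j\log2 .
\]
The $s$-derivative of $p$ is $O(\mathfrak a(s)/s)$, and $s-s_j\ge0$ has bounded mean over $B^j(0)$. Hence
\begin{equation}\label{frozen}
\cS_{r_{j+1},r_j}p(0;q,\ee)=\mathfrak a(s_j)\,\cS_{1/2,1}f_{\phi(s_j)}(0;q,\ee)+O(\mathfrak a(s_j)/j).
\end{equation}
The main term is a fixed linear combination of $\mathfrak a(s_j)e^{\pm2\mathrm i\phi(s_j)}$. Comparing sums with integrals and integrating by parts, we get
\[
\sum_{j=i}^l\mathfrak a(s_j)e^{2\mathrm i\phi(s_j)}=\frac1{\log2}\int_{s_i}^{s_l}(\log s)^{-1/8}e^{2\mathrm i\phi}\phi'\,ds+O(1/i)=O\big((\log i)^{-1/8}\big).
\]
So (ii) holds with $\mu(r)=(\log\log\frac1r)^{-1/8}$.

Next we compute the main term of \eqref{frozen} for $q=2$. Let $\bb=(\cos\phi,\sin\phi,0,\dots,0)$, let $\bb^\perp=(-\sin\phi,\cos\phi,0,\dots,0)$, and put $\mathsf R_\phi=\bb\otimes\bb-\bb^\perp\otimes\bb^\perp$. For $\phi=0$, the planar equations $\Delta h_i+\partial_if_0=0$ are solved by
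\[
h_1=\tfrac12sx_1-\tfrac18e^{-s}\cos3\vartheta,\qquad h_2=-\tfrac12sx_2-\tfrac18e^{-s}\sin3\vartheta .
\]
After a rotation we find, for all $\phi$ and $\ee$, a solution of $\dv(\X h+f_\phi\ee)=0$ such that $h-\frac12s\,\ell_{\mathsf R_\phi\ee}$ is homogeneous of degree one. By \eqref{green} and scaling,
\begin{equation}\label{exact}
\cS_{1/2,1}f_\phi(0;2,\ee)=\tfrac12(\log2)\,\mathsf R_\phi\ee .
\end{equation}

Let $L$ be a large constant, and let $J$ be large in terms of $L$. Put $j_k=J+k\nu$, and let $\bb_k$ and $\mathsf R_k$ correspond to $\phi(s_{j_k})$. Take $\zeta=\lambda\bb_0$ with $\log\lambda=L(\log s_J)^{1/8}$. Let $w=w_\zeta$ in $B^{J-1}(0)$, and consider the chain at $0$ starting at $(J,\zeta)$. Write
\[
t_k=\log|\xi_k|,\qquad \delta_k=\tfrac12\nu(\log2)\,\mathfrak a(s_{j_k}),\qquad y_k=\xi_k\cdot\bb_k,\qquad z_k=|\xi_k-y_k\bb_k| .
\]
Below, $o(1)$ refers to $J\to\infty$, uniformly in $k$.

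As long as $t_k\ge1$, \eqref{comp} and \eqref{apriori} give $t_k\le CL(\log j_k)^C$. So $t_k\delta_k=o(1)$, and the chain continues. By Lemma \ref{affine}, $\cE_0\le Ct_0\delta_0$. Since $t_{k+1}\delta_{k+1}\ge\frac34t_k\delta_k$, induction with \eqref{Ek} gives $\cE_k\le Ct_k\delta_k$. Therefore \eqref{ode}, \eqref{Rk}, \eqref{frozen} and \eqref{exact} yield
\begin{equation}\label{spiral}
\xi_{k+1}=\xi_k+t_k\delta_k\big(\mathsf R_k\xi_k+o(1)|\xi_k|\big)\qquad\text{for }k\ge1 .
\end{equation}
We claim that, for all $k\ge1$,
\begin{equation}\label{cone}
z_k\le y_k/2,\qquad \log y_k\ge\tfrac L2(\log s_{j_k})^{1/8}.
\end{equation}
This holds for $k=1$, because $|\xi_1-\xi_0|=o(1)|\xi_0|$ and $|\bb_1-\bb_0|=o(1)$.

Suppose that \eqref{cone} holds up to $k$. Then
\[
|\bb_{k+1}-\bb_k|\le c\,\delta_k(\log s_{j_k})^{1/8}\le(c/L)\,t_k\delta_k .
\]
The map $\mathrm{Id}+t_k\delta_k\mathsf R_k$ multiplies $\bb_k$ by $1+t_k\delta_k$, and does not expand its orthogonal complement. For large $L$ and $J$, \eqref{spiral} therefore gives
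\[
y_{k+1}\ge y_k\big(1+\tfrac56t_k\delta_k\big),\qquad z_{k+1}\le z_k+\tfrac16y_kt_k\delta_k\le y_{k+1}/2 .
\]
Since $t_k\ge\log y_k$, it follows that $\log y_{k+1}\ge e^{\delta_k/4}\log y_k$. Finally,
\[
\delta_k\ge\frac12\int_{s_{j_k}}^{s_{j_{k+1}}}\mathfrak a(s)\,ds=\frac12\log\frac{\log s_{j_{k+1}}}{\log s_{j_k}} .
\]
This proves \eqref{cone} for $k+1$.

Thus $|\xi_k|\to\infty$. By \eqref{comp}, $\X w$ is unbounded in every neighbourhood of $0$. \qed

\end{document}
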